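\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\inr}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\srank}{srank}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The coordinate small-ball estimate without restricted invertibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mendelson and Paouris showed that if a random vector $X$ satisfies a weak
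small-ball assumption, then with high probability most coordinates of a linear
image $TX$ are large. Their proof splits the coordinates into blocks by
repeated use of the restricted invertibility theorem of Naor and Youssef.

We give a short, self-contained proof. One counts $k$-tuples of small
coordinates, weighting each tuple by its Gram determinant, and applies Markov's
inequality. The resulting estimate is stronger than the original: it has no
dimensional prefactor, its base does not depend on the Schatten exponent, and
the rows of $T$ need not be normalized.
\end{abstract}

\section{Introduction}

A recovery procedure can tolerate corrupted measurements only if the signal is
visible in many of them. For independent measurements this is usually a matter
of a binomial estimate. Structured measurements, such as the entries of a random
convolution, are different: they are the coordinates of a linear image $TX$ of a
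single random vector, and they may be strongly dependent.

\begin{Question} \label{qu:main}
Let $X$ be a random vector in $\R^n$, let $T:\R^n \to \R^m$ be linear and let
$(u_i)_{i=1}^m$ be an orthonormal basis of $\R^m$. How unlikely is it that a
given proportion of the values $|\inr{TX,u_i}|$ are small?
\end{Question}

Mendelson and Paouris \cite{MP} answered this with their \emph{coordinate
small-ball estimate}. The purpose of this article is to give an elementary proof
of that result.

\subsection{The small-ball assumption}

The only information on $X$ that is used is the following condition from
\cite{MP}. It involves a single scale, and requires no density, moments or
independence.

\begin{Assumption} \label{ass:wSBA}
Let $\theta,\LL>0$ and $\LL\theta<1$. We say that $X$ satisfies the \emph{weak
small-ball assumption (wSBA)} with constants $\theta$ and $\LL$ if
\begin{equation} \label{eq:wSBA}
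\PROB\left( \|P_F X-z\|_2 \leq \theta\sqrt{k} \right) \leq (\LL\theta)^k
\end{equation}
whenever $z \in \R^n$ and $P_F$ is the orthogonal projection onto a subspace $F$
of dimension $1 \leq k \leq n-1$.
\end{Assumption}

The condition is empty when $n=1$, so $n \geq 2$ throughout. If \eqref{eq:wSBA}
holds for every $\theta>0$, then $X$ is said to satisfy the \emph{SBA} with
constant $\LL$. Vectors whose coordinates are independent and have bounded
densities are examples, by a theorem of Rudelson and Vershynin \cite{RV}.

\subsection{Coordinate small ball}

Let $\|T\|_{S_q}$ be the $\ell_q$ norm of the singular values of $T$. For
$T \neq 0$ and $2<q \leq \infty$, the \emph{$q$-stable rank} of \cite{NY} is
$$
k_q=\srank_q(T)=\left(\frac{\|T\|_{S_2}}{\|T\|_{S_q}}\right)^{\frac{2q}{q-2}},
$$
where $q/(q-2)$ is read as $1$ when $q=\infty$. By H\"older's inequality,
$k_q \leq \rank(T) \leq \min\{m,n\}$.

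\begin{Theorem}[{\cite[Theorem 1.17]{MP}}] \label{thm:MP}
Suppose that $X$ satisfies the wSBA with constants $\theta$ and $\LL$, and that
$T^*u_1,\dots,T^*u_m$ are unit vectors. For all $q>2$ and $0<s<1$,
\begin{equation} \label{eq:MP}
\PROB\Big( \big|\{i : |\inr{TX,u_i}| \geq \theta\}\big| \leq (1-s)m \Big)
\leq 2\left(\frac{2}{s}\right)^{\frac{q}{q-2}} \frac{m}{k_q}
\left(\frac{c_q\LL\theta}{s}\right)^{\frac12 (s/2)^{\frac{q}{q-2}}k_q},
\end{equation}
where $c_q \leq c\,(q/(q-2))^{1/2}$ and $c$ is an absolute constant.
\end{Theorem}

The proof in \cite{MP} extracts, one after another, disjoint blocks of
coordinates on which $T^*$ is well invertible. It then takes a union bound over
the subsets of each block and another over the blocks. The blocks come from the
restricted invertibility theorem of Naor and Youssef \cite{NY}, which in turn
rests on an iterated Sauer--Shelah argument, the little Grothendieck inequality
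and Pietsch domination. The later variant of Shang \cite[Theorem 4.2]{Sh} adapts
the same argument, and we know of no earlier proof that avoids restricted
invertibility.

We prove the following statement directly from Assumption \ref{ass:wSBA}.

\begin{Theorem} \label{thm:main}
Suppose that $X$ satisfies the wSBA with constants $\theta$ and $\LL$. Let
$T:\R^n \to \R^m$ be a nonzero linear operator, let $(u_i)_{i=1}^m$ be an
orthonormal basis of $\R^m$, and set
$$
v_i=T^*u_i \qquad \text{and} \qquad
\sigma(X)=\{i \leq m : |\inr{X,v_i}| \leq \theta\|v_i\|_2\}.
$$
For all $2<q \leq \infty$ and $0<s<1$,
\begin{equation} \label{eq:main}
\PROB\Big( \sum_{i \in \sigma(X)} \|v_i\|_2^2 \geq s\|T\|_{S_2}^2 \Big)
\leq \left(\frac{4\LL\theta}{s}\right)^{(s/2)^{\frac{q}{q-2}}k_q}.
\end{equation}
\end{Theorem}

When the $v_i$ are unit vectors, the event in \eqref{eq:main} is
$\{|\sigma(X)| \geq sm\}$. One therefore obtains Theorem \ref{thm:MP} with
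$c_q=4$, with twice the exponent, and with no prefactor. In particular the factor
$m/k_q$, which is singled out as a possible loss in \cite[Remark 1.18]{MP}, is
not needed.

\subsubsection*{The idea of the proof}

If many coordinates are small, then many $k$-tuples consist of small coordinates,
and one may try to apply Markov's inequality to their number. The obstacle is
that $k$ nearly dependent functionals are too likely to be small together.
However, the loss in probability is essentially no worse than the reciprocal of
the volume they span, and it can be cancelled by a weight.

\begin{framed}
Weight each $k$-tuple by the squared volume it spans. The expected total weight
of the tuples in $\sigma(X)$ is small, while \emph{every} large set of
coordinates carries a large total weight.
\end{framed}

Thus no subset of the coordinates has to be selected, and no smallest singular
value has to be estimated.

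The ingredients are not new. Tail bounds obtained by counting $k$-tuples appear
in \cite{SSS,IK}. The squared-volume weights, and their summation one vector at a
time, come from the volume sampling of Deshpande, Rademacher, Vempala and Wang
\cite{DRVW}. The use of H\"older's inequality to bring in $k_q$ is as in
\cite{NY}, where a volumetric argument is also the first step towards restricted
invertibility. Lemma \ref{lem:one} below is an integrated form of the usual
volumetric covering bound, which is applied to small-ball probabilities in
\cite{RV}. What we add is the observation that the weighted count answers
Question \ref{qu:main} by itself.

\subsection{Applications}

Since Theorem \ref{thm:main} holds for every operator, several estimates that
have separate proofs in \cite{MP} follow from the case $s=1/2$. To state them,
put
$$
\eta_q(t)=(8\LL\theta)^{4^{-q/(q-2)}\,t}.
$$

\begin{Corollary} \label{cor:applications}
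Let $X=(x_i)_{i=1}^n$, $T$, $(u_i)_{i=1}^m$ and $q$ be as in Theorem
\ref{thm:main}.
\begin{description}
\item[$(a)$] With probability at least $1-\eta_q(k_q)$, one has
$\|TX\|_2 > \theta\|T\|_{S_2}/\sqrt{2}$.

\item[$(b)$] Suppose that
$\big(\frac1m\sum_{i=1}^m\|T^*u_i\|_2^{2+\delta_1}\big)^{1/(2+\delta_1)}
\leq \delta_2\|T\|_{S_2}/\sqrt{m}$ for some $\delta_1>0$ and $\delta_2 \geq 1$.
With probability at least $1-\eta_q(k_q)$,
$$
\left|\left\{ i : |\inr{TX,u_i}| \geq \frac{\theta\|T\|_{S_2}}{2\sqrt m}
\right\}\right| \geq (2\delta_2)^{-2(2+\delta_1)/\delta_1}\, m.
$$

\item[$(c)$] Let $1 \leq p<\infty$ and $a \in \R^n \setminus \{0\}$. With
probability at least $1-\eta_\infty(\|a\|_p^p/\|a\|_\infty^p)$, one has
$\|(a_ix_i)_{i=1}^n\|_p > 2^{-1/p}\theta\|a\|_p$.

\item[$(d)$] Let $a \in S^{n-1}$, let $\hat a$ be its unitary discrete Fourier
transform, and let $\circledast$ denote cyclic convolution. Let
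$I \subset \{1,\dots,n\}$ contain each index with probability $\delta$,
independently of the other indices and of $X$. With probability at least
$1-\eta_q(\|\hat a\|_q^{-2q/(q-2)})-e^{-\delta n/16}$,
$$
\big|\{ i \in I : |(a \circledast X)_i| \geq \theta \}\big| \geq \delta n/4.
$$
\end{description}
\end{Corollary}

Parts $(a)$ and $(c)$ give the probability estimates in Theorems 1.15 and 1.19 of
\cite{MP}. Part $(b)$ is a version of \cite[Theorem 3.5]{MP} with different
constants: here the coefficient of $k_q$ depends on $q$ rather than on $\delta_1$
and $\delta_2$. Part $(d)$ is the stable point separation estimate of
\cite[Theorem 1.7]{MP}, without the requirement that $a$ be sparse. The Gaussian
comparison theorem of \cite{MP} is a separate result and is not used here; for
completeness, a direct proof is given in Appendix \ref{app:gauss}.

\vskip0.4cm

Finally, some notation. Lebesgue measure on the subspace under discussion is
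denoted by $\vol$. For $w_1,\dots,w_k \in \R^n$ let
$$
\Delta(w_1,\dots,w_k)=\det\big(\inr{w_i,w_j}\big)_{i,j=1}^k
$$
be the Gram determinant, that is, the squared volume of the parallelepiped
spanned by these vectors. Gram--Schmidt orthogonalization gives
\begin{equation} \label{eq:height}
\Delta(w_1,\dots,w_k)=\prod_{j=1}^k \dist^2\big(w_j,\spn(w_1,\dots,w_{j-1})\big).
\end{equation}

\section{Proofs: coordinate small-ball estimates} \label{sec:proof}

The first lemma bounds the expected contribution of a single tuple.

\begin{Lemma} \label{lem:one}
Suppose that $X$ satisfies the wSBA with constants $\theta$ and $\LL$. If
$1 \leq k \leq n-1$ and $w_1,\dots,w_k \in \R^n$, then
$$
\Delta(w_1,\dots,w_k)\cdot
\PROB\big( |\inr{X,w_j}| \leq \theta\|w_j\|_2 \text{ for all } j \leq k \big)
\leq (2\LL\theta)^k \prod_{j=1}^k \|w_j\|_2^2.
$$
\end{Lemma}

\begin{proof}
Denote the determinant by $\Delta$ and the event by $\mathcal A$. We may assume
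that $\Delta>0$ and, by homogeneity, that the $w_j$ are unit vectors. Then
$\Delta \leq 1$ by \eqref{eq:height}. Choose orthonormal coordinates in
$F=\spn(w_1,\dots,w_k)$ in which
$\sum_j \inr{x,w_j}^2=\sum_j \lambda_j x_j^2$. The $\lambda_j$ are the
eigenvalues of the Gram matrix, so $\sum_j\lambda_j=k$ and
$\prod_j\lambda_j=\Delta$. Consider the ball and the ellipsoid
$$
D=\{y \in F : \|y\|_2^2 \leq \theta^2k\}, \qquad
\mathcal E=\Big\{ z \in F :
\sum_{j=1}^k \frac{\lambda_j z_j^2}{1+\lambda_j} \leq 2\theta^2k \Big\}.
$$
The numbers $2+2\lambda_j$ have average $4$, so by the AM--GM inequality
$$
\frac{\vol(\mathcal E)}{\vol(D)}
=\prod_{j=1}^k \Big(\frac{2+2\lambda_j}{\lambda_j}\Big)^{1/2}
\leq \frac{2^k}{\sqrt{\Delta}} \leq \frac{2^k}{\Delta}.
$$
On $\mathcal A$, the point $x=P_FX$ satisfies
$\sum_j\lambda_jx_j^2 \leq \theta^2k$. By the Cauchy--Schwarz inequality,
$\lambda_j(x_j+y_j)^2 \leq (1+\lambda_j)(\lambda_jx_j^2+y_j^2)$, and hence
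$P_FX+D \subset \mathcal E$ on $\mathcal A$. Fubini's theorem and \eqref{eq:wSBA}
now give
$$
\PROB(\mathcal A)\vol(D) \leq \E\vol\big((P_FX+D)\cap\mathcal E\big)
=\int_{\mathcal E} \PROB\big(\|P_FX-z\|_2 \leq \theta\sqrt k\big)\,dz
\leq (\LL\theta)^k\vol(\mathcal E).
$$
The last two displays prove the lemma.
\end{proof}

The second lemma is deterministic. It says that a large set of coordinates has a
large total weight.

\begin{Lemma} \label{lem:many}
Let $\|T\|_{S_2}=1$ and $v_i=T^*u_i$, and let $k \geq 1$ be an integer with
$k-1 \leq (s/2)^{q/(q-2)}k_q$. If $\sigma \subset \{1,\dots,m\}$ and
$\sum_{i\in\sigma}\|v_i\|_2^2 \geq s$, then
$$
\sum_{i_1,\dots,i_k \in \sigma} \Delta(v_{i_1},\dots,v_{i_k}) \geq (s/2)^k.
$$
\end{Lemma}

\begin{proof}
Let $H \subset \R^n$ be a subspace of dimension at most $k-1$. The operator
$TP_H$ has at most $k-1$ nonzero singular values, and
$\|TP_H\|_{S_q} \leq \|T\|_{S_q}$. By H\"older's inequality,
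$$
\sum_{i=1}^m \|P_Hv_i\|_2^2=\|TP_H\|_{S_2}^2
\leq (k-1)^{\frac{q-2}{q}}\|T\|_{S_q}^2
=\Big(\frac{k-1}{k_q}\Big)^{\frac{q-2}{q}} \leq \frac s2.
$$
Therefore, for every such $H$,
$$
\sum_{i\in\sigma}\dist^2(v_i,H)
=\sum_{i \in \sigma}\big(\|v_i\|_2^2-\|P_Hv_i\|_2^2\big) \geq \frac s2.
$$
Now expand $\Delta(v_{i_1},\dots,v_{i_k})$ by \eqref{eq:height} and sum over
$i_k$, then over $i_{k-1}$, and so on. Each of the $k$ summations contributes a
factor of at least $s/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statement is invariant under scaling of $T$, so assume that
$\sum_i\|v_i\|_2^2=\|T\|_{S_2}^2=1$. Set
$$
\kappa=(s/2)^{\frac{q}{q-2}}k_q, \qquad k=\lceil\kappa\rceil, \qquad
\rho=4\LL\theta/s.
$$
Since $0<\kappa \leq n/2$ and $n \geq 2$, one has $1 \leq k \leq n-1$. Let
$$
Z=\sum_{i_1,\dots,i_k \in \sigma(X)} \Delta(v_{i_1},\dots,v_{i_k}).
$$
By Lemma \ref{lem:one},
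$$
\E Z=\sum_{i_1,\dots,i_k=1}^m \Delta(v_{i_1},\dots,v_{i_k})\,
\PROB\big(i_1,\dots,i_k \in \sigma(X)\big)
\leq (2\LL\theta)^k\Big(\sum_{i=1}^m\|v_i\|_2^2\Big)^k=(2\LL\theta)^k.
$$
By Lemma \ref{lem:many}, $Z \geq (s/2)^k$ on the event in \eqref{eq:main}.
Markov's inequality shows that the probability of this event is at most
$\min\{1,\rho^k\} \leq \rho^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MP}]
Here $\|v_i\|_2=1$ and $\|T\|_{S_2}^2=m$, and on the event in \eqref{eq:MP} one
has $|\sigma(X)| \geq sm$. By Theorem \ref{thm:main}, its probability is at most
$\min\{1,\rho^\kappa\} \leq \rho^{\kappa/2}$. The prefactor in \eqref{eq:MP}
exceeds $1$ because $k_q \leq m$. Thus \eqref{eq:MP} holds with $c_q=4$.
\end{proof}

\section{Proofs: applications}

We turn to Corollary \ref{cor:applications}. By Theorem \ref{thm:main} with
$s=1/2$, with probability at least $1-\eta_q(k_q)$,
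\begin{equation} \label{eq:half}
\sum_{i \notin \sigma(X)}\|v_i\|_2^2 > \frac12\|T\|_{S_2}^2.
\end{equation}

\subsection{General operators}

Part $(a)$ follows from \eqref{eq:half}, because
$\|TX\|_2^2 \geq \theta^2\sum_{i \notin \sigma(X)}\|v_i\|_2^2$.

For $(b)$, normalize so that $\|T\|_{S_2}^2=m$ and let
$J=\{i \notin \sigma(X) : \|v_i\|_2 \geq 1/2\}$. Each $i \in J$ satisfies
$|\inr{TX,u_i}| \geq \theta/2$. When \eqref{eq:half} holds, H\"older's inequality
gives
$$
\frac12-\frac14 \leq \frac1m\sum_{i \in J}\|v_i\|_2^2
\leq \delta_2^2\Big(\frac{|J|}{m}\Big)^{\frac{\delta_1}{2+\delta_1}},
$$
which is the required lower bound on $|J|$. \qed

\subsection{The $\ell_p$ norm}

For $(c)$, use the standard basis and the diagonal operator $T$ with entries
$|a_i|^{p/2}$. Then $\|T\|_{S_2}^2=\|a\|_p^p$ and
$k_\infty=\|a\|_p^p/\|a\|_\infty^p$. Since $|x_i|>\theta$ for
$i \notin \sigma(X)$, \eqref{eq:half} implies that
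$\sum_i|a_ix_i|^p>\theta^p\|a\|_p^p/2$. \qed

\subsection{Random sub-sampled convolutions}

For $(d)$, use the standard basis and $Tx=a \circledast x$. The rows of $T$ are
unit vectors and its singular values are $\sqrt n\,|\hat a_j|$, so
$k_q=\|\hat a\|_q^{-2q/(q-2)}$. When \eqref{eq:half} holds, more than $n/2$
coordinates of $a \circledast X$ exceed $\theta$ in absolute value. Conditionally
on such an $X$, the number of those coordinates that lie in $I$ is binomial with
mean $\mu \geq \delta n/2$. By Chernoff's bound it is less than $\mu/2$ with
probability at most $e^{-\mu/8} \leq e^{-\delta n/16}$. \qed

\section{Concluding Remarks}

The exponent in Theorem \ref{thm:main} has the right dependence on $s$ and $k_q$.
To see this, let $X$ be a standard Gaussian vector, which satisfies the SBA with
an absolute constant. Fix an integer $d \geq 1$ and a rational $s \in (0,1)$, and
let $m \to \infty$ through values for which $sm/d$ is an integer. As rows of $T$
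take $sm/d$ copies of each of the basis vectors $e_1,\dots,e_d$, followed by
$(1-s)m$ further distinct basis vectors. For $2<q<\infty$,
$$
\|T\|_{S_q}^q=d\,(sm/d)^{q/2}+(1-s)m, \qquad \text{and so} \qquad
s^{\frac{q}{q-2}}k_q \to d;
$$
the same limit holds for $q=\infty$. On the other hand, for $\theta \leq 1$,
$$
\PROB\big(|\sigma(X)| \geq sm\big)
\geq \PROB\Big(\max_{j \leq d}|x_j| \leq \theta\Big) \geq (\theta/3)^d.
$$
Letting $\theta \to 0$ for fixed $m$ shows that no exponent larger than $d$ is
possible. Hence the coefficient $(s/2)^{q/(q-2)}$ of $k_q$ in \eqref{eq:main}
cannot be replaced by anything larger than $s^{q/(q-2)}$.

\begin{thebibliography}{9}

\bibitem{DRVW}
A.~Deshpande, L.~Rademacher, S.~Vempala and G.~Wang.
\newblock Matrix approximation and projective clustering via volume sampling.
\newblock {\em Theory of Computing}, 2:225--247, 2006.

\bibitem{IK}
R.~Impagliazzo and V.~Kabanets.
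\newblock Constructive proofs of concentration bounds.
\newblock In {\em APPROX--RANDOM 2010}, pages 617--631. Springer, 2010.

\bibitem{MP}
S.~Mendelson and G.~Paouris.
\newblock Stable recovery and the coordinate small-ball behaviour of random
vectors.
\newblock arXiv:1904.08532, 2019.

\bibitem{NY}
A.~Naor and P.~Youssef.
\newblock Restricted invertibility revisited.
\newblock In {\em A journey through discrete mathematics}, pages 657--691.
Springer, 2017.

\bibitem{P}
G.~Paouris.
\newblock Small ball probability estimates for log-concave measures.
\newblock {\em Trans. Amer. Math. Soc.}, 364(1):287--308, 2012.

\bibitem{RV}
M.~Rudelson and R.~Vershynin.
\newblock Small ball probabilities for linear images of high-dimensional
distributions.
\newblock {\em Int. Math. Res. Not. IMRN}, (19):9594--9617, 2015.

\bibitem{SSS}
J.~P. Schmidt, A.~Siegel and A.~Srinivasan.
\newblock Chernoff--Hoeffding bounds for applications with limited independence.
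\newblock {\em SIAM J. Discrete Math.}, 8(2):223--250, 1995.

\bibitem{Sh}
Z.~Shang.
\newblock Benign overfitting without concentration.
\newblock arXiv:2101.00914, 2021.

\end{thebibliography}

\appendix

\section{The Gaussian comparison} \label{app:gauss}

The following is \cite[Theorem 1.11]{MP}. The mechanism of the proof is the same
as there, but a Gaussian matrix replaces the random projection, which removes the
need for the Grassmannian identity of \cite[Proposition 4.6]{P}.

\begin{Theorem}
Suppose that $X$ satisfies the SBA with constant $\LL$ and that
$T:\R^n \to \R^m$ has rank $m$. If $G$ is a standard Gaussian vector in $\R^n$
and $1 \leq k<m$ is an integer, then
$$
\E\|TX\|_2^{-k} \leq (\sqrt{2\pi}\LL)^k\,\E\|TG\|_2^{-k}.
$$
\end{Theorem}

\begin{proof}
A $k$-dimensional ball of radius $\theta\sqrt k$ has volume at least $\theta^k$.
Hence, by the SBA, a $k$-dimensional marginal of $X$ gives every ball a mass of
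at most $\LL^k$ times its volume, and so has a density bounded by $\LL^k$. By a
change of variables, if $S:\R^n \to \R^k$ is onto then $SX$ has a density bounded
by $\LL^k\det(SS^*)^{-1/2}$.

For a random vector $Y$ in $\R^k$ put
$d_r(Y)=\PROB(\|Y\|_2 \leq r)/\vol(rB_2^k)$, where $B_2^k$ is the Euclidean unit
ball. If $Y$ is a centred Gaussian vector whose covariance $\Sigma$ is invertible
or zero, then $d_r(Y)$ increases to
$(2\pi)^{-k/2}\det(\Sigma)^{-1/2} \in (0,\infty]$ as $r \downarrow 0$.

Let $\Gamma$ be a $k \times m$ standard Gaussian matrix, independent of $X$ and
$G$, and set $M=\E\det(\Gamma TT^*\Gamma^*)^{-1/2}$. Almost surely $\Gamma T$ is
onto, and for fixed $y$ the vector $\Gamma y$ is Gaussian with covariance
$\|y\|_2^2\,\mathrm{Id}$. Conditioning once on $X$, using monotone convergence,
and once on $\Gamma$,
$$
(2\pi)^{-k/2}\,\E\|TX\|_2^{-k}=\lim_{r \downarrow 0}d_r(\Gamma TX) \leq \LL^kM.
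$$
With $G$ in place of $X$, monotone convergence applies under both conditionings
and gives
$$
(2\pi)^{-k/2}\,\E\|TG\|_2^{-k}=\lim_{r \downarrow 0}d_r(\Gamma TG)=(2\pi)^{-k/2}M.
$$
Eliminating $M$ completes the proof.
\end{proof}

\end{document}
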